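\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Neutrino Masses from a Self-Adjusting Cancellation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an electroweak scale see-saw model in which the contributions of two Higgs doublets to the neutrino mass cancel for all values of their vevs. The cancellation needs neither fine tuning nor an approximate lepton number. It follows from a softly broken quaternion symmetry, and at second order in the lepton Yukawa couplings it holds to all loops. For any number of doublets and singlets, we find the necessary and sufficient condition for such a cancellation. It forces lepton number conservation if there are at most three right handed neutrinos, so our model, with four, is minimal. Finite neutrino masses arise at fourth order. Yukawa couplings of the size of the $\tau$ coupling, with heavy neutrinos at 100 GeV, reproduce all six oscillation parameters within $1\sigma$. The squared light--heavy mixing is then more than $10^7$ times its usual see-saw value, and the charged Higgs bosons violate lepton number in about half of their decays to heavy neutrinos.
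\end{abstract}

\section{Introduction}

Oscillation experiments have measured the two neutrino mass splittings to about one percent, and they point to a mass scale of $0.05$ eV \cite{nufit}. The origin of this scale is unknown. The see-saw formula $m_\nu\sim m_D^2/M$ \cite{seesaw} accounts for it if the right handed (RH) neutrinos are far too heavy to be produced. If $M$ is at the electroweak (EW) scale, then either $m_D\sim10^{-4}$ GeV, or different contributions to $m_\nu$ must cancel.

Grossmann, Murdock and Nandi \cite{GMN} proposed a cancellation between two Higgs doublets. They add three RH neutrinos and two doublets $H_1,H_2$ to the Standard Model (SM), all odd under a softly broken $Z_2$. The combination $m_D\propto f_1v_1+f_2v_2$ is then tuned to one part in $10^6$. This connects neutrino masses with Higgs decays. However, the cancellation is lost if the vacuum expectation values (vevs) are slightly changed, and it does not control the loop corrections. For Dirac neutrinos, a mirror symmetry can relate the two vevs, but the masses are then proportional to a small breaking of that symmetry \cite{Gu}.

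With a single doublet, stable cancellations are well understood. Kersten and Smirnov \cite{KS} showed, for up to three singlets, that they imply a conserved lepton number. Moffat, Pascoli and Weiland \cite{MPW} extended this to any number of singlets, assuming that different orders of the loop and see-saw expansions do not cancel each other. Low scale see-saw models therefore usually contain a tiny lepton number violating parameter. This includes the linear see-saw with a second doublet, where large lepton number violation at colliders relies on oscillations of the heavy neutrinos \cite{linear}. Recently Han, Ibarra, Roy and Sabov\'a \cite{Han} used a one-family texture to combine large lepton number violation with a zero mode of the tree level mass matrix. Textures of that type still give a one-loop mass of second order in the Yukawa couplings \cite{Pilaftsis,MPW}.

In this work we show that extra doublets allow a second kind of stable cancellation. We keep the three doublets of Ref.~\cite{GMN}, use four RH neutrinos, and enlarge $Z_2$ to the quaternion group $Q_8$. The relation $f_1v_1+f_2v_2=0$ then becomes an identity for two of the singlets, and this removes the see-saw mass although lepton number is broken. We also classify the stable cancellations for arbitrary numbers of doublets and singlets, and prove that the new kind requires at least four singlets.

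Some of the ingredients are known. Exchange of our singlets gives only the flavor antisymmetric dimension five operator. Oliver and Santamaria \cite{OS} studied this operator in an effective theory, with the charged scalar of the Zee model \cite{Zee} as the example of its origin. They obtained the Zee mass matrix with vanishing diagonal, which is now excluded \cite{He}. In our model the heavy neutrinos supply a second term, and the sum fits the data. The use of an antisymmetric invariant to forbid a neutrino mass goes back to Voloshin \cite{Voloshin}, and $Q_8$ has been used as a family symmetry \cite{Q8}. Our $Q_8$ does not act on the SM fields. To our knowledge, the model and the classification are new.

Section 2 contains the model, the general results and the calculation of the light neutrino masses. Section 3 gives a fit to the oscillation data and the consequences for Higgs decays. We conclude in section 4.

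\section{Model and Formalism}

\subsection{The model}

The gauge group is that of the SM. All fermions are written as left handed Weyl fields, and all Higgs doublets have hypercharge $1/2$. For a lepton doublet $L=(\nu,\ell)$ and a Higgs doublet $\Phi=(\phi^+,\phi^0)$ we write $L\Phi=\nu\phi^0-\ell\phi^+$.

The group $Q_8$ consists of the matrices $\pm1,\pm i\sigma_1,\pm i\sigma_2,\pm i\sigma_3$. The SM fields, including the Higgs doublet $H$, are invariant under it. The two new Higgs doublets $H_a$ $(a=1,2)$ form a $Q_8$ doublet. The four singlets $N_{Aa}$ form two copies $(A=1,2)$ of the conjugate doublet. The element $-1$ acts as the $Z_2$ of Ref.~\cite{GMN}, so only $H$ gives mass to the charged fermions.

The only invariant bilinear form on a $Q_8$ doublet is the antisymmetric one, $\epsilon_{ab}$. The most general lepton Yukawa and mass terms are therefore
\begin{align}\label{lag}
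-\mathcal L=\frac{m_i}{v_H}H^\dagger L_i e^c_i+Y_{iA}(L_iH_a)N_{Aa}
+M(N_{11}N_{22}-N_{12}N_{21})+h.c.
\end{align}
Here $m_i$ $(i=e,\mu,\tau)$ are the charged lepton masses, and we can take $M>0$. Our notation for the vevs is
\begin{align}
\langle H^0\rangle=v_H,\quad \langle H_a^0\rangle=v_a,\quad
w^2=|v_1|^2+|v_2|^2,\quad v^2=v_H^2+w^2,
\end{align}
with $v_H>0$ and $v=174$ GeV. The mass term is invariant under $SU(2)$ rotations of the index $A$. By the singular value decomposition we may thus write
\begin{align}
Y_{iA}=y_A\,(u_A)_i,
\end{align}
where $y_1,y_2\ge0$ and $u_1,u_2$ are orthonormal complex vectors in flavor space. We define
\begin{align}
S=u_1u_2^T+u_2u_1^T,\qquad E=u_1u_2^T-u_2u_1^T .
\end{align}

The singlet mass matrix is $M\,\epsilon\otimes\epsilon$, with inverse $\epsilon\otimes\epsilon/M$. Since $Y\epsilon Y^T=y_1y_2E$, the see-saw formula gives
\begin{align}\label{tree}
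m_\nu^{\rm tree}=-\frac{y_1y_2}{M}\,E\,(v_1v_2-v_2v_1)=0 .
\end{align}
No relation among the parameters has been used.

\subsection{Higgs potential}

As in Ref.~\cite{GMN}, the discrete symmetry is broken softly by the Higgs bilinears. Thus $V=V_2+V_4$, where $V_2$ is an arbitrary Hermitian form in $H,H_1,H_2$. Let $r_0=H_a^\dagger H_a$ and $r_l=H_a^\dagger(\sigma_l)_{ab}H_b$. The three $r_l$ transform as the three nontrivial singlets of $Q_8$, and so
\begin{align}\label{V4}
V_4=\lambda_H(H^\dagger H)^2+\lambda' (H^\dagger H)r_0
+\lambda''\sum_a|H^\dagger H_a|^2+\sum_{l=0}^3\lambda_l r_l^2 .
\end{align}
Symmetry breaking terms of dimension two do not require symmetry breaking counterterms of higher dimension \cite{Symanzik}. The forms (\ref{lag}) and (\ref{V4}) are therefore preserved by renormalization.

It is useful to introduce the combinations
\begin{align}\label{basis}
\Phi_\parallel=\frac{v_1^*H_1+v_2^*H_2}{w},\quad
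\Phi_\perp=\frac{v_1H_2-v_2H_1}{w},\quad
H'=\frac{v_H\Phi_\parallel-wH}{v}.
\end{align}
The vev of $\Phi_\parallel$ is $w$. The doublets $\Phi_\perp$ and $H'$ have no vev and contain no Goldstone boson.

The results of this section hold for the general potential. For numerical work we will take real $v_1,v_2$ and
\begin{align}\label{Vex}
\begin{split}
V={}&m_0^2\,(H'^\dagger H'+\Phi_\perp^\dagger\Phi_\perp)
+(m_X^2\,\Phi_\perp^\dagger H'+h.c.)\\
&+\lambda\,(H^\dagger H+r_0-v^2)^2+\kappa\,(r_3-v_1^2+v_2^2)^2 ,
\end{split}
\end{align}
where $\lambda,\kappa>0$ and $m_X^2$ is complex with $|m_X^2|<m_0^2$. The quartic part is of the form (\ref{V4}). This potential is non-negative and vanishes only at the stated vevs, up to gauge transformations, so these vevs are its global minimum. The two charged Higgs bosons have squared masses $m_0^2\pm|m_X^2|$. The SM-like Higgs boson $h$ has $m_h^2\simeq4\lambda v^2$.

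\subsection{Mixing of the light and heavy neutrinos}

The change from $(H_1,H_2)$ to $(\Phi_\parallel,\Phi_\perp)$ is an $SU(2)$ rotation. We make the conjugate rotation on the singlets, which preserves their mass term, and set
\[
n_A=N_{A\parallel},\qquad s_1=N_{2\perp},\qquad s_2=-N_{1\perp},\qquad
L_A=\sum_i(u_A)_iL_i .
\]
The neutrino terms in Eq.~(\ref{lag}) become
\begin{align}\label{rot}
-\mathcal L=\sum_A\big[y_A(L_A\Phi_\parallel)+Ms_A\big]n_A
+y_2(L_2\Phi_\perp)s_1-y_1(L_1\Phi_\perp)s_2+h.c.
\end{align}
The field $s_1$ couples to $H_1$ with strength $f_1=-y_2v_2/w$ and to $H_2$ with strength $f_2=y_2v_1/w$. Hence $f_1v_1+f_2v_2=0$, and the same holds for $s_2$. This is the condition imposed by hand in Ref.~\cite{GMN}. Here the fields $s_A$ rotate with the vevs, and the condition is always satisfied.

The mass terms are $n_A(y_Aw\,\nu_A+Ms_A)$. They are diagonalized exactly by
\begin{align}\label{mix}
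\nu_A=c_A\hat\nu_A+\sin\theta_A\,\chi_A,\qquad
s_A=c_A\chi_A-\sin\theta_A\,\hat\nu_A,\qquad
\tan\theta_A=\frac{y_Aw}{M},
\end{align}
where $c_A=\cos\theta_A$. Each pair $(\chi_A,n_A)$ forms a Dirac fermion $N_A$ of mass
\begin{align}
M_{N_A}=\sqrt{M^2+y_A^2w^2}=M/c_A .
\end{align}
The fields $\hat\nu_1,\hat\nu_2$ and the third active neutrino are massless at tree level.

Assign lepton number $+1$ to $L_i$ and $s_A$, $-1$ to $e_i^c$ and $n_A$, and $-2$ to $\Phi_\perp$. This number is conserved by the gauge and Yukawa interactions, by the fermion masses and by the vevs. It is broken by the potential, and the breaking need not be small. For example, the $\kappa$ term in Eq.~(\ref{Vex}) contains $(\Phi_\parallel^\dagger\Phi_\parallel)(\Phi_\parallel^\dagger\Phi_\perp)$ with a coefficient of order $\kappa$. We must therefore examine the loop corrections.

\subsection{Stability of the cancellation}

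We treat this question for any number of doublets $\Phi_a$ and any number of massive singlets. Diagonalize the singlet mass matrix, and collect the $d_k$ singlets of mass $M_k$ into a column $N_k$. The $M_k$ are positive and distinct. Then
\begin{align}
-\mathcal L\supset\sum_k\Big[(L_i\Phi_a)(Y_k^aN_k)_i+\tfrac12M_kN_k^TN_k\Big]+h.c.,
\end{align}
where $Y_k^a$ is a $3\times d_k$ matrix. The charged fermion Yukawa couplings are arbitrary. Define
\begin{align}
K_k^{ab}=Y_k^a\,(Y_k^{b})^T,\qquad K_k(x)=\sum_{a,b}x_ax_bK_k^{ab}.
\end{align}
These are $3\times3$ flavor matrices, and $(K_k^{ab})^T=K_k^{ba}$.

Let $V=V_2+V_4$ have a neutral minimum $\mathbf v\ne0$ at which all physical scalars are massive. Let $m^{(2)}$ be the part of the light neutrino mass matrix which is of second order in the lepton Yukawa couplings. Its tree level value is $-\sum_kK_k(\mathbf v)/M_k$. We call a cancellation \emph{stable} if the tree and one-loop terms of $m^{(2)}$ vanish, and continue to vanish under all small changes of $V_2$ and small rescalings of $V_4$. These variations respect any symmetry which is softly broken by the Higgs bilinears. A zero that relies on a symmetry of $V_2$ itself, as in the linear see-saw of Ref.~\cite{linear}, is not stable in this sense.

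\begin{theorem}\label{th1}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The cancellation is stable.
\item[(b)] $K_k^{ab}=-K_k^{ba}$ for all $k,a,b$.
\item[(c)] $m^{(2)}$ vanishes at every loop order, for every potential with such a minimum.
\end{itemize}
\end{theorem}

Clearly (c) implies (a). To see that (b) implies (c), consider any diagram contributing to $m^{(2)}_{ij}$. Its open lepton line must contain a singlet Majorana mass. Both lepton Yukawa vertices therefore lie on this line. They are joined by a single singlet propagator, since the singlets have no other interactions. All remaining vertices are blind to lepton flavor. The diagram is thus a sum of terms $(K_k^{ab})_{ij}$ with flavor independent coefficients. By (b), $(K_k^{ab})^T=K_k^{ba}=-K_k^{ab}$, so the sum of all diagrams is antisymmetric in $i,j$. A Majorana mass matrix is symmetric, and hence the sum is zero.

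Now assume (a). We first show that every $\mathbf v'$ near $\mathbf v$ is a minimum for some nearby $V_2$. Write $V_2=\mu^2_{ab}\Phi_a^\dagger\Phi_b$ and $\Lambda_{ab}=\partial V_4/\partial(\Phi_a^\dagger\Phi_b)$. The stationarity condition is $\Omega\mathbf v=0$, where $\Omega=\mu^2+\Lambda(\mathbf v)$ is Hermitian. Let $P'$ project orthogonally to $\mathbf v'$, and choose
\begin{align}
\mu'^2=P'\Omega P'-\Lambda(\mathbf v').
\end{align}
Then $\mathbf v'$ is stationary, and $\mu'^2\to\mu^2$ as $\mathbf v'\to\mathbf v$. The physical squared masses stay positive by continuity.

It follows that the polynomial $\sum_kK_k(x)/M_k$ vanishes on an open set, and hence identically. Tadpole shifts of the vevs and wave function factors then contribute nothing to $m^{(2)}$. The remaining one-loop term was calculated by Grimus and Lavoura \cite{GL}. At second order in the Yukawa couplings their Eq.~(48) reads
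\begin{align}\label{GL}
m^{(2)}_{\rm loop}=\sum_k\frac{M_k}{32\pi^2}\bigg[
\sum_\alpha F\Big(\frac{m_\alpha^2}{M_k^2}\Big)K_k(\omega_\alpha)
+3F\Big(\frac{m_Z^2}{M_k^2}\Big)K_k\Big(\frac{\mathbf v}{|\mathbf v|}\Big)\bigg],
\end{align}
where $F(x)=x\ln x/(x-1)$. The index $\alpha$ runs over the physical neutral scalars $h_\alpha$, and $\phi_a^0\supset(\omega_\alpha)_ah_\alpha/\sqrt2$.

We separate the terms by a scaling argument, similar in spirit to that of Ref.~\cite{MPW}. Start from the potential with minimum $\mathbf v'$, and replace $V_4$ by $V_4/t$. The new potential is $tV(\Phi/\sqrt t)$. The vevs are multiplied by $\sqrt t$, while $m_\alpha$ and $\omega_\alpha$ do not change. In Eq.~(\ref{GL}), the only effect is $m_Z^2\to tm_Z^2$. With $x_k=m_Z^2/M_k^2$, we conclude that
\begin{align}
\sum_kM_kF(tx_k)K_k(\mathbf v')
\end{align}
is constant for $t$ near 1. Continue this identity analytically once around $t=0$, and subtract the original one. The result is
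\begin{align}
\sum_kM_k\frac{tx_k}{tx_k-1}K_k(\mathbf v')=0 .
\end{align}
The poles in $t$ are distinct, so $K_k(\mathbf v')=0$ for each $k$. Since $\mathbf v'$ ranges over an open set, the coefficients $K_k^{ab}+K_k^{ba}$ of this polynomial vanish. This is (b), and the proof is complete.

In our model all four singlets have mass $M$. We have $K^{ab}=\epsilon_{ab}\,y_1y_2E$ for the two new doublets, and $K=0$ if either index refers to $H$. Condition (b) holds, so Eq.~(\ref{tree}) extends to all orders in the gauge, scalar and quark couplings.

For comparison, consider the model of Ref.~\cite{GMN} with $M=100$ GeV, and let $f_h$ be the neutrino Yukawa matrix of a 125 GeV Higgs boson. This boson contributes $0.4\,f_hf_h^T$ GeV to Eq.~(\ref{GL}), however small $m_D$ is. For generic couplings of order one this is about $10^{10}$ times too large, and a further cancellation is needed.

\subsection{Minimality of the model}

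We now determine when condition (b) forces lepton number conservation.

\begin{theorem}\label{th2}
Suppose that the cancellation is stable.
\begin{itemize}
\item[(i)] If all $K_k^{ab}$ vanish, the theory conserves a lepton number under which all Higgs doublets are neutral.
\item[(ii)] If some $K_k^{ab}\ne0$, there is no such lepton number. In this case there are at least two Higgs doublets, and $d_k\ge4$.
\item[(iii)] If $d_k=4$ in case (ii), then $(K_k^{ab})_{ij}=B^{ab}C_{ij}$, where $B$ and $C$ are antisymmetric matrices of rank two.
\end{itemize}
\end{theorem}

Fix $k$, and let $R_{ia}\in\mathbb C^{d_k}$ be the $i$th row of $Y_k^a$. With the bilinear product $R\cdot R'=\sum_lR_lR'_l$, we have $R_{ia}\cdot R_{jb}=(K_k^{ab})_{ij}$.

Case (i) goes as for one doublet \cite{KS,MPW}. Let $\eta_l$ be an orthonormal basis of the span of the rows. Since $\eta_l\cdot\eta_{l'}=0$, the vectors $\eta_l$ and $\eta_l^*$ together are orthonormal. Their orthogonal complement is closed under complex conjugation, so it has a real orthonormal basis $\rho_m$. Completeness gives
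\begin{align}
N_k^TN_k=2\sum_l(\eta_l\cdot N_k)(\eta_l^*\cdot N_k)+\sum_m(\rho_m\cdot N_k)^2 .
\end{align}
Only the fields $\eta_l\cdot N_k$ have Yukawa couplings. Assigning lepton numbers $-1$, $+1$ and $0$ to $\eta_l\cdot N_k$, $\eta_l^*\cdot N_k$ and $\rho_m\cdot N_k$ makes every term invariant.

In case (ii), singlet exchange gives an amplitude $LL\Phi\Phi$ with a nonzero pole at $M_k^2$, which violates any such lepton number. By (b), the product $R_{ia}\cdot R_{jb}$ is antisymmetric in $a,b$ and separately in $i,j$. A nonzero product therefore has $a\ne b$ and $i\ne j$. After relabeling,
\begin{align}
R_{ia}\cdot R_{jb}=\varrho\,\epsilon_{ij}\epsilon_{ab},\qquad i,j,a,b\in\{1,2\},\qquad\varrho\ne0 .
\end{align}
The Gram determinant of these four vectors is $\varrho^4$. They are linearly independent, so $d_k\ge4$.

In case (iii) these four vectors are a basis, and any vector is determined by its products with them. For $i,a,b\in\{1,2\}$, antisymmetry gives $R_{ia}\cdot R_{3b}=\gamma_i\epsilon_{ab}$ for some numbers $\gamma_i$. Hence $R_{3b}$ is a combination of $R_{1b}$ and $R_{2b}$ with coefficients independent of $b$. An invertible linear change of the flavor index then sets $R_{31}=R_{32}=0$. In the same way, a change of the doublet index sets $R_{1c}=R_{2c}=0$ for all $c\ge3$. Finally, $R_{ia}\cdot R_{3c}=-R_{ic}\cdot R_{3a}=0$, so $R_{3c}=0$. Only the block $\varrho\,\epsilon_{ij}\epsilon_{ab}$ remains, and undoing the two changes of basis proves (iii).

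Thus, with three or fewer RH neutrinos, no number of Higgs doublets gives a stable cancellation without lepton number conservation. With four it is possible, and the singlet exchange amplitude must then have the form found in our model, for two linear combinations of the doublets.

\subsection{Light neutrino masses}

The masses first appear at fourth order in the lepton Yukawa couplings. We calculate them at one loop for the general potential, without expanding in $\theta_A$.

At this order the light mass matrix is the chirality flipping self energy at zero momentum, projected on the three massless states. We use an $R_\xi$ gauge. Gauge boson loops conserve the lepton number of section 2.3, and do not contribute. The counterterms have the form of Eq.~(\ref{lag}), which always leaves three massless states, so they do not contribute either. This leaves the scalar loops and tadpoles.

Insert Eq.~(\ref{mix}) in Eq.~(\ref{rot}). The coupling $\phi_\perp^0\hat\nu_1\hat\nu_2$ is proportional to $y_1\tan\theta_2-y_2\tan\theta_1=0$. No scalar couples to two light neutrinos, and so the tadpoles drop out. The terms with one light neutrino are
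\begin{align}\label{vert}
\begin{split}
-\mathcal L\supset{}&\phi_\parallel^0\sum_Ay_Ac_A\hat\nu_An_A
+\phi_\perp^0\Big(\frac{y_2c_2}{c_1}\hat\nu_2\chi_1-\frac{y_1c_1}{c_2}\hat\nu_1\chi_2\Big)\\
&+\frac{y_1y_2w}{M}\,\phi_\perp^+E_{ij}\nu_i\ell_j+\frac{m_j}{v_H}H^-\nu_je_j^c+h.c.
\end{split}
\end{align}
From here on $\nu_i$ denotes the light part of the flavor field, so that $\sum_i(u_A)_i\nu_i=c_A\hat\nu_A$.

In general, the terms $g\phi\nu\psi+g'\phi'\nu'\psi'+m\psi\psi'$ in $-\mathcal L$ induce a term $\nu\nu'$ with coefficient
\begin{align}\label{rule}
-gg'\int_p\frac{m\,\langle\phi\phi'\rangle(p)}{p^2+m^2},\qquad
\int_p\equiv\int\frac{d^4p}{(2\pi)^4},
\end{align}
where $p$ is Euclidean. We need the two propagators
\begin{align}
G_0=\langle\phi_\parallel^0\phi_\perp^0\rangle,\qquad G_+=\langle\phi_\perp^+H^-\rangle .
\end{align}
Since $\Phi_\perp$ contains no Goldstone boson, both are gauge independent. Both are off-diagonal and fall at least as fast as $1/p^4$, so the integrals converge.

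The pairs $(n_1,\chi_1)$ and $(n_2,\chi_2)$ contribute with opposite signs. Using $M_{N_A}=M/c_A$, we find for the coefficient of $c_1c_2\hat\nu_1\hat\nu_2$
\begin{align}\label{mu}
\begin{split}
\mu_0&=-\frac{y_1y_2}{M}\int_pG_0\bigg[\frac{M_{N_1}^2}{p^2+M_{N_1}^2}-\frac{M_{N_2}^2}{p^2+M_{N_2}^2}\bigg]\\
&=-\frac{y_1y_2(y_1^2-y_2^2)w^2}{M}\int_p\frac{p^2\,G_0}{(p^2+M_{N_1}^2)(p^2+M_{N_2}^2)} .
\end{split}
\end{align}
The terms of second order cancel, as Theorem \ref{th1} requires. The pairs $(\ell_j,e_j^c)$ give a loop of the Zee type,
\begin{align}
-\mathcal L\supset-\frac{y_1y_2w}{Mv_H}\sum_{i,j}E_{ij}\,m_j^2\,\nu_i\nu_j\int_p\frac{G_+}{p^2+m_j^2}.
\end{align}
We may neglect $m_j$ inside the last integral. Writing $-\mathcal L=\frac12(m_\nu)_{ij}\nu_i\nu_j+h.c.$, we obtain
\begin{align}\label{mnu}
(m_\nu)_{ij}=\mu_0S_{ij}+\zeta\,E_{ij}\frac{m_j^2-m_i^2}{m_\tau^2},\qquad
\zeta=-\frac{y_1y_2w\,m_\tau^2}{Mv_H}\int_p\frac{G_+}{p^2}.
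\end{align}

At fourth order in the lepton Yukawa couplings, higher loops can change only the two numbers $\mu_0$ and $\zeta$. To see this, treat the couplings as spurions for the $U(3)$ rotations of $L$ and of $e^c$, and for the $SU(2)$ acting on $A$. The mass matrix obtained by integrating out the EW scale fields is a power series in these spurions, and each term has two more factors of $Y$ than of $Y^*$. Let $C=Y\epsilon Y^T$, and let $X$ be either $YY^\dagger$ or $\mathrm{diag}(m_i^2)$. The fourth order covariants are $C\,\mathrm{tr}X$, $XC$ and $CX^T$, and their only symmetric combinations are $XC-CX^T$. For $X=YY^\dagger$ this equals $y_1y_2(y_1^2-y_2^2)S$. For $X=\mathrm{diag}(m_i^2)$ it is proportional to the second term of Eq.~(\ref{mnu}).

Both terms vanish if $y_1=y_2$ and the charged leptons are degenerate. In that limit there is an exact $SU(2)$, of Voloshin's type \cite{Voloshin}, acting jointly on $L_A$ and on the index $A$ of the singlets. The third lepton family also has its own $U(1)$. Together these forbid every light neutrino mass, to all orders in all couplings, while total lepton number remains broken by the potential. The equivalence of Refs.~\cite{KS,MPW} therefore does not extend to several doublets.

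\section{Phenomenological implications}

We first show that Eq.~(\ref{mnu}) describes the oscillation data. We then give Lagrangian parameters which produce the required $\mu_0$ and $\zeta$, and discuss the signals.

\subsection{Oscillation data}

It is enough to consider the special case
\begin{align}\label{slice}
u_1=u_2^*=\frac{x+ix'}{\sqrt2},\qquad \zeta=-i\xi\mu_0,
\end{align}
with $x,x'$ real orthonormal vectors and $\xi$ real. In terms of the unit vector $z=x'\times x$, we have $S=1-zz^T$ and $E_{ij}=i\epsilon_{ijl}z_l$. We neglect $m_e^2$ and put $\varepsilon=m_\mu^2/m_\tau^2=0.003536$. Then
\begin{align}
\frac{m_\nu}{\mu_0}=1-zz^T+\xi
\begin{pmatrix}
0&\varepsilon z_\tau&-z_\mu\\
\varepsilon z_\tau&0&(1-\varepsilon)z_e\\
-z_\mu&(1-\varepsilon)z_e&0
\end{pmatrix}.
\end{align}
There are four real parameters, which we choose as
\begin{align}\label{fit}
z_\mu=0.056,\qquad z_\tau=0.273,\qquad \xi=0.818,\qquad|\mu_0|=28.4\text{ meV}.
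\end{align}
With $z_e=0.96038$, this gives
\begin{align}
\frac{m_\nu}{\mu_0}=
\begin{pmatrix}
0.07767&-0.05299&-0.30799\\
-0.05299&0.99686&0.76753\\
-0.30799&0.76753&0.92547
\end{pmatrix}.
\end{align}
The characteristic polynomial is $P(t)=t^3-2t^2+0.38510\,t+0.04621$, with roots
\begin{align}
(t_1,t_2,t_3)=(-0.08286,\ 0.31556,\ 1.76730).
\end{align}
The mixing matrix follows from the identity $|U_{il}|^2=P_i(t_l)/P'(t_l)$, where $P_i$ is the characteristic polynomial of the matrix with row and column $i$ removed \cite{DPTZ}. We find
\begin{align}
|U_{e3}|^2=0.0221,\quad|U_{e2}|^2=0.300,\quad|U_{\mu3}|^2=0.494,\quad|U_{\tau1}|^2=0.231 .
\end{align}
The matrix is real, so the Dirac phase $\delta$ is $0$ or $180^\circ$. The value of $|U_{\tau1}|^2$ selects $180^\circ$, since $\delta=0$ would give $0.094$.

\begin{table}[ht]
\begin{center}
\caption{Oscillation parameters for Eq.~(\ref{fit}), compared with NuFit 7.0 \cite{nufit} (normal ordering, ATM-IC23 analysis).}
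\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline\hline
&Model&Data $(\pm1\sigma)$\\\hline
$\sin^2\theta_{12}$&$0.307$&$0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$&$0.0221$&$0.02240^{+0.00052}_{-0.00057}$\\
$\sin^2\theta_{23}$&$0.505$&$0.480^{+0.076}_{-0.015}$\\
$\delta$ (degrees)&$180$&$207^{+24}_{-38}$\\
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$)&$7.48$&$7.451^{+0.071}_{-0.069}$\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$)&$2.514$&$2.514\pm0.015$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Each entry of Table \ref{tab} lies in its quoted $1\sigma$ interval. The masses are $2.35$, $8.96$ and $50.2$ meV, and $|(m_\nu)_{ee}|=2.2$ meV. Note that Eq.~(\ref{slice}) is a convenient choice and is not required by the symmetry.

\subsection{Size of the couplings}

We now use the potential (\ref{Vex}). We work to first order in $\kappa w^2/m_0^2$ and $m_X^2/m_0^2$, and drop relative corrections of order $w^2/v^2$ in $G_0$. The $\kappa$ term contains $\phi_\parallel^{0*}\phi_\perp^{0*}$ with coefficient $-4\kappa v_1v_2(v_1^2-v_2^2)/w^2$. Also, $H$ contains $H'$ with coefficient $-w/v$. Therefore
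\begin{align}
G_0\simeq\frac{4\kappa v_1v_2(v_1^2-v_2^2)}{w^2(p^2+m_0^2)^2},\qquad
G_+\simeq\frac wv\,\frac{m_X^2}{(p^2+m_0^2)^2}.
\end{align}
With $M_{N_A}\simeq M$, Eqs.~(\ref{mu}) and (\ref{mnu}) give
\begin{align}
\mu_0&\simeq-\frac{\kappa\,y_1y_2(y_1^2-y_2^2)\,v_1v_2(v_1^2-v_2^2)}{4\pi^2Mm_0^2}\,
I\Big(\frac{M^2}{m_0^2}\Big),\label{muapp}\\
\zeta&\simeq-\frac{y_1y_2\,w^2m_\tau^2}{16\pi^2Mvv_H}\,\frac{m_X^2}{m_0^2},\label{zapp}
\end{align}
where
\begin{align}
I(r)=\int_0^\infty\frac{t^2\,dt}{(t+r)^2(t+1)^2}=\frac{1+r}{(1-r)^2}+\frac{2r\ln r}{(1-r)^3}.
\end{align}
As an example, take $\lambda\simeq0.13$, so that $m_h=125$ GeV, and
\begin{align}\label{point}
\begin{gathered}
M=100\text{ GeV},\quad m_0=200\text{ GeV},\quad m_X^2=-950\,i\text{ GeV}^2,\quad\kappa=1,\\
v_1=37\text{ GeV},\quad v_2=15\text{ GeV},\quad y_1=0.0134,\quad y_2=0.0067 .
\end{gathered}
\end{align}
Using $I(1/4)=0.579$, we get $\mu_0\simeq-28$ meV and $\zeta\simeq23\,i$ meV, as needed for Eq.~(\ref{fit}). The terms dropped from the propagators are at the level of several percent. They can be absorbed in the common scale of $y_1,y_2$, which sets $|\mu_0|$, and in the complex number $m_X^2$, which sets $\zeta/\mu_0$. Table \ref{tab} is then unchanged.

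The two Yukawa couplings lie on either side of the $\tau$ coupling, $m_\tau/v_H=0.0105$. The parameter $|m_X^2|$ is comparable to the other $Q_8$ breaking terms in the mass matrix of $H_1$ and $H_2$, which are of order $\kappa w^2$ and $m_0^2w^2/v^2$. The logarithmic derivatives of Eqs.~(\ref{muapp}) and (\ref{zapp}) with respect to the parameters in Eq.~(\ref{point}) are all smaller than 4 in magnitude. In Ref.~\cite{GMN} the corresponding derivative, $\partial\ln m_\nu/\partial\ln v_1$, is of order $10^6$.

\subsection{LEP and LHC constraints on the mixing}

For Eq.~(\ref{point}) the Dirac masses $y_Aw$ are $0.53$ and $0.27$ GeV, and
\begin{align}
\theta_1^2=2.9\times10^{-5},\qquad\theta_2^2=7.2\times10^{-6}.
\end{align}
The ordinary see-saw relation, which also holds in Ref.~\cite{GMN}, would give $\theta^2\simeq m_\nu/M=5\times10^{-13}$. Our values are below the LEP limits \cite{L3}, which are about $10^{-4}$ for $M<80$ GeV and much weaker at higher masses. The stronger LHC limits from on-shell $W$ decays \cite{ATLASN} do not apply for $M>m_W$.

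\subsection{Higgs decays}

Write $\phi^0_{\parallel,\perp}\supset\alpha_{\parallel,\perp}h/\sqrt2$. The first line of Eq.~(\ref{vert}) gives, for small $\theta_A$ and summed over all light and heavy neutrinos and antineutrinos,
\begin{align}
\Gamma(h\to\nu N)=\frac{m_h}{16\pi}(y_1^2+y_2^2)
\big(|\alpha_\parallel|^2+|\alpha_\perp|^2\big)\Big(1-\frac{M^2}{m_h^2}\Big)^2 .
\end{align}
The $\alpha_\perp$ term is the decay proposed in Ref.~\cite{GMN}, into a singlet whose Dirac mass cancels. For Eq.~(\ref{point}), $\alpha_\parallel\simeq w/v$ dominates, and the branching ratio is about $10^{-3}$.

We have not kept the order one $h\nu N$ coupling of Ref.~\cite{GMN}. It would make this mode dominate the Higgs width, which the measured rates of the 125 GeV boson no longer allow \cite{Higgs}.

\subsection{Lepton number violation via charged Higgs}

Let $H_c^+$ be a charged mass eigenstate of mass $m_c$, with $\phi^+_{\parallel,\perp}\supset\beta_{\parallel,\perp}H_c^+$. By Eq.~(\ref{rot}), its $\Phi_\parallel$ component decays to $\ell^+N$, and its $\Phi_\perp$ component decays to $\ell^+\bar N$. Summing over flavors and heavy states, we find for small $\theta_A$
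\begin{align}
\left.\begin{matrix}\Gamma(H_c^+\to\ell^+N)\\[2pt]\Gamma(H_c^+\to\ell^+\bar N)\end{matrix}\right\}
=\frac{m_c}{16\pi}(y_1^2+y_2^2)\Big(1-\frac{M^2}{m_c^2}\Big)^2\times
\left\{\begin{matrix}|\beta_\parallel|^2,\\[2pt]|\beta_\perp|^2.\end{matrix}\right.
\end{align}
The symmetry makes the Yukawa factor the same in the two modes. The charged current decays of the heavy neutrinos are $N\to\ell^-W^+$ and $\bar N\to\ell^+W^-$. The second mode thus leads to $H_c^+\to\ell^+\ell^+jj$, with no missing energy.

For the potential (\ref{Vex}), each charged eigenstate is an equal mixture of $H'^+$ and $\phi_\perp^+$. Hence
\begin{align}\label{ratio}
\frac{\Gamma(H_c^+\to\ell^+\bar N)}{\Gamma(H_c^+\to\ell^+N)}=\frac{v^2}{v_H^2}\simeq1.06 .
\end{align}
At the point (\ref{point}) the main decay is to $t\bar b$, with a tree level width of about $0.02$ GeV. The heavy neutrino modes add about $5\times10^{-4}$ GeV, a branching ratio of about $2\%$. The two eigenstates are split by $|m_X^2|/m_0\simeq5$ GeV, far more than their widths, so their interference is negligible. They can be pair produced through the photon and the $Z$, independently of $\theta_A$. The ratio (\ref{ratio}) is not suppressed by the light neutrino masses, and it needs no heavy neutrino oscillation.

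We have not simulated these signals. Nor have we compared the scalar sector of the example (\ref{point}) in detail with direct searches, lepton flavor violation or electric dipole moments. The results of section 2 do not depend on this example.

\section{Conclusions}

A cancellation between two Higgs doublets can keep the neutrinos light without being tuned. With four RH neutrinos and a softly broken $Q_8$ symmetry, it holds for all vevs and, at second order in the lepton Yukawa couplings, to all loops. In any extension of the SM by Higgs doublets and massive singlet fermions, a stable cancellation either comes from a conserved lepton number or is of this antisymmetric type. The second possibility requires at least four degenerate singlets, and our model attains this bound. Its neutrino masses are finite and of fourth order in the Yukawa couplings. They agree with the oscillation data for EW scale masses and couplings close to that of the $\tau$. The characteristic signal is a charged Higgs boson which decays to same sign and opposite sign lepton pairs plus jets at comparable rates.

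\end{document}
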